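# Complemented disjoint sequences and duality for disjointly homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Orlicz spaces on $[0,1]$ in which every disjoint sequence has a complemented subsequence (property DC). This removes the homogeneity hypothesis from Astashkin's duality theorem: an Orlicz space and its Köthe dual are both DC exactly when the Orlicz function is equivalent to a regularly varying function of index in $(1,\infty)$. Every separable disjointly homogeneous Orlicz space turns out to be DC. In contrast, for each $1<p<\infty$ we construct a reflexive, uniformly $p$-disjointly homogeneous rearrangement invariant space that is not DC. This answers a question in the survey of Flores, Hernández and Tradacete.

## 1. Introduction

Scalars are real, and $1/p+1/q=1$. A Banach lattice is:

- *disjointly homogeneous* (DH) if any two normalized disjoint sequences have equivalent subsequences;
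- *$p$-DH* if every normalized disjoint sequence has a subsequence equivalent to the basis of $\ell_p$, and *uniformly $p$-DH* if one equivalence constant serves for all sequences;
- *disjointly complemented* (DC) if every disjoint sequence has a subsequence with complemented closed span.

A rearrangement invariant (r.i.) space is *restricted $p$-DH* if the $p$-DH condition holds for normalized characteristic functions.

Let $F$ be an Orlicz function, $G$ its Young conjugate, and $L_F=L_F[0,1]$. Put $F_s(t)=F(st)/F(s)$. Let $E_F$ be the set of cluster points of $F_s$ in $C[0,1]$ as $s\to\infty$, and let $C_F=\overline{\operatorname{conv}}\,E_F$. We write $K\lesssim H$ if $K\le cH$ on $[0,1]$ for some $c$, and $K\sim H$ if also $H\lesssim K$. We write $E_F\equiv t^p$ if $c^{-1}t^p\le H\le ct^p$ for all $H\in E_F$ with a single constant $c$. The $\Delta_2$ condition is always meant at infinity.

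### Known results

Astashkin [1] proved the following.

**(K1)** Let $1\le p<\infty$ and $F\in\Delta_2$. Then $L_F$ is restricted $p$-DH iff $H\sim t^p$ for all $H\in E_F$. It is $p$-DH iff $H\sim t^p$ for all $H\in C_F$. It is uniformly $p$-DH iff $E_F\equiv t^p$.

**(K2)** [1, Theorem 5]. *Assume that $L_F$ is $p$-DH*, with $1<p<\infty$. Then $L_G$ is $q$-DH iff $L_G$ is DC iff $L_F$ is uniformly $p$-DH.

**(K3)** [1, Theorem 6]. For $1<p<\infty$ there is a $p$-DH Orlicz space whose dual is restricted $q$-DH but is neither DH nor DC.

For general lattices, Flores, Hernández, Spinu, Tradacete and Troitsky [5] proved the following; see [6, Theorem 4.5].

**(K4)** Let $E$ be a reflexive DH lattice containing a complemented positive disjoint sequence. Then $E^*$ is DH iff $E^*$ is DC, and in that case $E$ is DC.

Separable non-reflexive DH lattices and $p$-convex $p$-DH lattices are also DC. Section 4 of [6] asks whether DH implies DC for all reflexive lattices.

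### New results

The first theorem strengthens (K2). It makes no assumption on $F$.

**Theorem A.** *The following are equivalent.*

1. *$L_F$ and $L_G$ are both DC.*
2. *$L_F$ is reflexive, and $L_F$ and $L_G$ are both DH.*
3. *$L_F$ is uniformly $p$-DH for some $1<p<\infty$.*
4. *$F$ is equivalent at infinity to a regularly varying function of index $p$, for some $1<p<\infty$.*

The main new implication is (1)⇒(3). It rests on a characterization of all DC Orlicz spaces. A non-separable Orlicz space, including $L_\infty$, contains a lattice copy of $\ell_\infty$. It is therefore not DC, by Phillips' theorem, so only $F\in\Delta_2$ needs to be considered.

**Theorem B.** *For $F\in\Delta_2$ the following are equivalent.*

- (a) *$L_F$ is DC.*
- (b) *Any two members of $C_F$ are comparable under $\lesssim$.*
- (c) *Every nonempty $S\subset E_F$ contains an $H$ with $\sup_{K\in S}K\lesssim H$.*

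*In this case every member of $C_F$ is equivalent to a member of $E_F$.*

**Corollary C.** *Every separable DH Orlicz space on $[0,1]$ is DC. If $F\in\Delta_2$ and $L_F$ is restricted $p$-DH, with $1\le p<\infty$, then*
$$L_F\text{ is }p\text{-DH}\iff L_F\text{ is DC}\iff \sup_{H\in E_F}H\lesssim t^p .$$
*If these conditions fail, $C_F$ contains continuum many pairwise incomparable functions. For $1<p<\infty$ this happens whenever $L_G$ is $q$-DH but not uniformly $q$-DH.*

Theorem A and the first assertion of Corollary C contain (K2). The last assertion strengthens (K3). The next result shows that the class of DC Orlicz spaces is much larger than the class of separable DH ones.

**Theorem D.** *If $L_F$ is DC, the equivalence classes of $C_F$, listed in decreasing order, have order type $\xi+1$ for a countable ordinal $\xi$. The last class is that of a power $t^p$, and $\xi=0$ if $p=1$. Conversely, every pair $(p,\xi)$ with $1<p<\infty$ and $\xi<\omega_1$ occurs for a reflexive DC Orlicz space.*

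Finally, neither Theorem A nor Corollary C extends to r.i. spaces, and the question from [6] has a negative answer.

**Theorem E.** *For every $1<p<\infty$ there is a reflexive, uniformly $p$-DH r.i. space $Z$ on $[0,1]$ that is not DC. Its dual is neither DH nor DC, and fails the Banach–Saks property.*

We use throughout that a Banach lattice with no lattice copy of $c_0$ or $\ell_1$ is reflexive [11, Theorem 2.4.15].

## 2. Preliminaries

Let $F\in\Delta_2$. After replacing $F$ by a chord near $0$, there is an $r$ such that
$$\lambda^rH(t)\le H(\lambda t)\le\lambda H(t)\qquad(0\le\lambda,t\le1)\tag{2.1}$$
for every $H$ in $\mathcal K=\overline{\{F_s:s>0\}}$. The set $\mathcal K$ is compact in $C[0,1]$, and its members are convex homeomorphisms of $[0,1]$. Members of $C_F$ also satisfy (2.1).

For such functions and $c\ge1$, (2.1) gives
$$K\le cH\ \Longrightarrow\ H^{-1}\le cK^{-1}\ \Longrightarrow\ K\le c^rH.\tag{2.2}$$
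The unit vector basis of $\ell_H$ is symmetric, and it dominates that of $\ell_K$ iff $K\lesssim H$.

For $\|x\|_{L_F}=1$, let $\mu_x$ be the image of the probability measure $F(|x(u)|)\,du$ under the map $u\mapsto F_{|x(u)|}\in\mathcal K$. For a probability measure $\mu$ on $\mathcal K$, put $H_\mu(t)=\int H(t)\,d\mu(H)$. Then
$$H_{\mu_x}(t)=\int_0^1F(t|x|),\qquad C_F=\{H_\mu:\mu(E_F)=1\}.$$
The following lemma is essentially due to Lindenstrauss and Tzafriri [9].

**Lemma 1.** (i) *Every normalized disjoint sequence in $L_F$ has a subsequence $(x_n)$ such that $\mu_{x_n}\to\mu$ weak\*, $\mu(E_F)=1$, and $(x_n)$ is equivalent to the basis of $\ell_{H_\mu}$.*

(ii) *For each $H\in C_F$, either half of $[0,1]$ supports a normalized disjoint sequence equivalent to the basis of $\ell_H$.*

*Proof.* If $(x_n)$ is normalized and disjoint and $\|H_{\mu_{x_n}}-H\|_\infty\le2^{-n}$, then
$$\Big|\int F\big(\big|\textstyle\sum a_nx_n\big|\big)-\sum H(|a_n|)\Big|\le1\qquad\text{whenever }\sup|a_n|\le1.$$
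Hence $(x_n)$ is equivalent to the basis of $\ell_H$.

For (i), take a weak\* convergent subsequence of the measures, and thin it so that the above applies with $H=H_\mu$. The closed set $\overline{\{F_s:s\ge R\}}$ has $\mu_{x_n}$-measure at least $1-F(R)|\operatorname{supp}x_n|$, which tends to $1$. Thus $\mu(E_F)=1$.

For (ii), approximate $H$ within $2^{-n}$ by a convex combination $\sum_i\lambda_iF_{s_i}$ with all $F(s_i)\ge2^{n+1}$. Let $x_n$ take the values $s_i$ on disjoint sets of measure $\lambda_i/F(s_i)$. The supports of the $x_n$ have total measure at most $1/2$, so they can be placed disjointly in either half of $[0,1]$. ∎

The next lemma is in the spirit of the dichotomies for spreading models in [3, 4].

**Lemma 2.** *Let $\emptyset\ne S\subset C_F$. Either $\sup_{K\in S}K\lesssim H_0$ for some $H_0\in\operatorname{conv}S$, or $C_F$ contains continuum many pairwise incomparable functions.*

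*Proof.* Let $D=\overline{\operatorname{conv}}\,S$, and consider the closed sets $R_N=\{(K,H)\in D^2:K\le NH\}$.

Suppose that some $R_N$ contains $U\times V$, with $U,V$ nonempty and open in $D$. Choose $K_0\in U$ and $H_0\in V\cap\operatorname{conv}S$. Since $D$ is bounded, there is $\varepsilon>0$ with $(1-\varepsilon)K_0+\varepsilon K\in U$ for all $K\in D$. Then $\varepsilon K\le NH_0$ for all $K\in D$.

Otherwise every $R_N$ is nowhere dense. Then $D$ has no isolated points, and the comparable pairs form a meagre subset of $D^2$. Mycielski's theorem [8, Theorem 19.1] gives a Cantor set of pairwise incomparable elements. ∎

## 3. Proof of Theorem B

**(a)⇒(b).** We use the diagonal argument of Lindenstrauss and Tzafriri; compare [10, I, §2.a]. Let $H,K\in C_F$. By Lemma 1, choose normalized disjoint sequences $(u_n)$ and $(v_n)$ on different halves of $[0,1]$, equivalent to the bases of $\ell_H$ and $\ell_K$ respectively. Put $x_n=u_n+v_n$.

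After passing to a subsequence, there is a bounded projection $Qy=\sum f_n(y)x_n$ onto $[x_n]$. We have $f_n(u_n)+f_n(v_n)=1$. By symmetry, assume that $f_n(u_n)\ge1/2$ for all $n$ in an infinite set $M$. For $(a_n)$ finitely supported in $M$,
$$\sum_n a_nf_n(u_n)x_n=\operatorname*{Ave}_{\varepsilon_n=\pm1}\ \sum_m\varepsilon_mf_m\Big(\sum_n\varepsilon_na_nu_n\Big)x_m .$$
Therefore $\frac12\|\sum a_nv_n\|\le\|Q\|\,\|\sum a_nu_n\|$, and so $K\lesssim H$.

**(b)⇒(c).** By Lemma 2, $\sup_{K\in S}K\lesssim H_0$ for a finite convex combination $H_0$ of members of $S$. By (b), one of these members dominates all the others, and hence dominates $H_0$.

**(c)⇒(a).** Let $\mu$ be a probability measure on $E_F$, with support $T$, and put $M=\sup_{H\in T}H$. The set $S=\{H\in T:M\not\lesssim H\}$ is not dense in $T$. Otherwise its supremum would be $M$, contradicting (c). Thus $\mu(T\setminus S)>0$.

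Consequently there are $c\ge1$ and $\beta>0$ such that the closed set $B=\{H\in T:M\le cH\}$ has $\mu(B)>\beta$. Fix $K\in B$. Then
$$K\le cH\quad(H\in B),\qquad \beta c^{-1}K\le H_\mu\le cK.\tag{3.1}$$
This proves the last assertion of the theorem.

Now let $(x_n)$ and $\mu$ be as in Lemma 1(i). By (3.1), $(x_n)$ is equivalent to the basis of $\ell_K$. Let $B_n$ be the open $2^{-n}$-neighbourhood of $B$ in $\mathcal K$. By weak\* convergence, we may pass to a subsequence with $\beta_n:=\mu_{x_n}(B_n)>\beta$. Define
$$A_n=\{u:x_n(u)\ne0,\ F_{|x_n(u)|}\in B_n\},\qquad d\pi_n=\beta_n^{-1}\chi_{A_n}F(|x_n|)\,du,\qquad f_n(y)=\int\frac{y}{x_n}\,d\pi_n .$$
Each $\pi_n$ is a probability measure, and $f_n(x_m)=\delta_{nm}$. By (3.1),
$$K(t)\le c\left(\frac{F(t|x_n(u)|)}{F(|x_n(u)|)}+2^{-n}\right)\qquad(u\in A_n,\ 0\le t\le1).\tag{3.2}$$

Let $\|y\|\le1$ and $\rho_n=\int_{A_n}F(|y|)$, so that $\sum\rho_n\le1$. Put $\psi=|y/x_n|$ on $A_n$. Then $|f_n(y)|\le a_n+b_n$, where
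$$a_n=\int\psi\chi_{\{\psi\le1\}}\,d\pi_n,\qquad b_n=\int\psi\chi_{\{\psi>1\}}\,d\pi_n .$$
Where $\psi>1$, convexity gives $\psi F(|x_n|)\le F(|y|)$. Hence $b_n\le\rho_n/\beta$. Jensen's inequality and (3.2) give
$$K(a_n)\le c\,(\rho_n/\beta+2^{-n}).$$
So $(f_n(y))$ is bounded in $\ell_K+\ell_1=\ell_K$, independently of $y$. Thus $y\mapsto\sum f_n(y)x_n$ is a bounded projection onto $[x_n]$. ∎

We record one consequence. If $H\in E_F$ and $0<s\le1$, then $H_s(t)=H(st)/H(s)$ belongs to $E_F$, and $H_s\sim H$ by (2.1). When $L_F$ is DC, applying (c) to $\{H_s:0<s\le1\}$ therefore gives
$$H(st)\le c_HH(s)H(t)\qquad(0\le s,t\le1).\tag{3.3}$$

## 4. Proofs of Theorem A and Corollary C

Suppose that $F,G\in\Delta_2$, and let $H=\lim F_{s_n}\in E_F$. Choose $s_n'$ with $G(s'_n)=F(s_n)$, and let $\widetilde H\in E_G$ be a cluster point of $G_{s_n'}$. The standard inequality $v\le F^{-1}(v)G^{-1}(v)\le2v$, used for large $v$, gives
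$$v/2\le H^{-1}(v)\,\widetilde H^{-1}(v)\le2v\qquad(0\le v\le1).\tag{4.1}$$
In the same way, every $\widetilde H\in E_G$ has a partner $H\in E_F$ satisfying (4.1).

### Proof of Theorem A

**(1)⇒(3).** Both spaces are separable, so $F,G\in\Delta_2$ and $L_F$ is reflexive. Let $\emptyset\ne S\subset E_F$. Apply (c) for $G$ to the partners of the members of $S$. This gives $H\in S$ and $c$ with $\widetilde K\le c\widetilde H$ for all $K\in S$. By (2.2) and (4.1), $K^{-1}\le4cH^{-1}$, and so $H\le(4c)^rK$. Thus, in addition to (c), we have:

> (c′) Every nonempty $S\subset E_F$ contains an $H$ with $H\lesssim\inf_{K\in S}K$.

By (c) and (c′), the equivalence classes of $E_F$ are totally ordered and contain no infinite strictly monotone sequence. Hence there are finitely many of them.

Applying (c) and (c′) to the class of $H$ shows that the whole class lies between $c^{-1}H$ and $cH$ for a single $c$. So each class is closed. But $E_F$ is connected, being the intersection of the decreasing compact connected sets $\overline{\{F_s:s\ge R\}}$. Hence there is only one class, and its members are uniformly equivalent.

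Fix $H\in E_F$. Since every $H_s$ lies in $E_F$, the increasing function $h(x)=-\log H(e^{-x})$ satisfies
$$|h(x+y)-h(x)-h(y)|\le C\qquad(x,y\ge0).$$
The limit $\lim_n2^{-n}h(2^nx)$ therefore exists, is additive and nondecreasing, and is within $C$ of $h$. It equals $px$ for some $p$. Thus $E_F\equiv t^p$, and $L_F$ is uniformly $p$-DH by (K1). Reflexivity gives $p>1$.

**(3)⇒(2).** The space $L_F$ has no lattice copy of $c_0$ or $\ell_1$. So it is reflexive, and $F,G\in\Delta_2$. By (K1) and (4.1), $E_G\equiv t^q$. Hence $L_G$ is $q$-DH.

**(2)⇒(1).** If a separable $L_F$ is DH, Lemma 1(ii) shows that $C_F$ consists of one class. By Theorem B, $L_F$ is DC. The same applies to $L_G$.

**(3)⇔(4).** By (K1), we must compare (4) with $E_F\equiv t^p$. This step is essentially known (compare [7] and [1, Lemma 2]). Condition (4) gives $F\in\Delta_2$ and $E_F\equiv t^p$ directly.

Conversely, suppose that $E_F\equiv t^p$ with constant $c$, and let $g(x)=\log F(e^x)-px$. For every $L$,
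$$\limsup_{x\to\infty}\ \sup_{0\le y\le L}|g(x)-g(x-y)|\le\log c.$$
Choose $x_k\uparrow\infty$ with $x_{k+1}-x_k\to\infty$ so slowly that the oscillation of $g$ on $[x_k,x_{k+1}]$ stays bounded. Let $\bar g$ be the piecewise linear interpolant of $g$ at the points $x_k$. Then $g-\bar g$ is bounded and the slopes of $\bar g$ tend to $0$. So $t^pe^{\bar g(\log t)}$ is regularly varying of index $p$ and is equivalent to $F$ at infinity. ∎

### Proof of Corollary C

The first assertion was proved in (2)⇒(1) above. Suppose that $L_F$ is restricted $p$-DH, so that $H\sim t^p$ for all $H\in E_F$. Then (c) is equivalent to $\sup_{H\in E_F}H\lesssim t^p$.

If (c) holds, every member of $C_F$ is equivalent to $t^p$ by Theorem B, so $L_F$ is $p$-DH. If (c) fails, then $L_F$ is not DC, and hence not DH. In that case the first alternative of Lemma 2 fails for $S=E_F$, so the second holds.

Finally, let $L_G$ be $q$-DH but not uniformly so, with $1<q<\infty$. Then $L_F$ is restricted $p$-DH by (4.1), and it is not DH by Theorem A. ∎

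## 5. Proof of Theorem D

**Necessity.** Let $L_F$ be DC. By Theorem B, $C_F$ and $E_F$ have the same classes, and these are well ordered when listed in decreasing order. By (c), each set $\{K\in E_F:K\lesssim H\}$ with $H\in E_F$ is closed. A strictly decreasing transfinite sequence of closed sets in a compact metric space is countable. So there are countably many classes.

Let $\alpha_F\le\beta_F$ be the Matuszewska–Orlicz indices of $F$ at infinity. By [9], every $t^a$ with $a\in[\alpha_F,\beta_F]$ is equivalent to a member of $C_F$. Hence $\alpha_F=\beta_F=:p$.

Let $H\in E_F$ and $b>p$. The definition of $\beta_F$ gives $H(t)\ge\delta t^b$ for some $\delta>0$. By (3.3),
$$\delta t^{bn}\le H(t^n)\le(c_HH(t))^n .$$
Take $n$th roots, let $n\to\infty$, and then let $b\downarrow p$. We obtain $t^p\le c_HH(t)$. So $t^p$ represents the last class. If $p=1$, it is the only class, because $H(t)\le t$.

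**Existence.** For $\xi=0$ take $L_p$. Otherwise choose $A\subset(0,1]$ whose decreasing order has type $\xi$. Write $A=\{a_j:j\ge1\}$, allowing repetitions. Let $(j_k)$ take every positive integer value infinitely often, and fix an integer $N>1/(p-1)$. Define
$$w(y)=\frac{a_{j_k}}{Nj_k+4^k-y}\qquad(4^k-k\le y\le4^k,\ k\ge1),$$
and $w=0$ elsewhere on $\mathbb R$. Put
$$R(t)=t^p\exp\Big(-\int_{-\infty}^{\log t}w\Big),\qquad F(t)=\int_0^tR(s)\,\frac{ds}s .$$
The function $R(t)/t^{p-1/N}$ is nondecreasing, and $R(t)/t^p$ is nonincreasing. So $F$ is an Orlicz function, $2^{-p}R\le F\le R$, and $L_F$ is reflexive. For $x\ge0$,
$$\frac{R(e^{y-x})}{R(e^y)}=e^{-px}\exp\int_{y-x}^yw .$$

Every sequence $y\to\infty$ has a subsequence of one of two kinds.

- The integral tends to $0$ for every $x$.
- For suitable $k=k(y)$, we have $y-4^k\to d\in\mathbb R$ and $j_k=j$ is constant. The integral then tends to
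$$\int_{[-d,\,x-d]\cap[0,\infty)}\frac{a_j\,dv}{Nj+v}.$$
This is at most $a_j\log(1+x)$, and differs from $a_j\log(1+x)$ by a bounded function of $x$.

Both kinds occur, the second for every $j$. Let $\Phi_a(t)=t^p\log^a(e/t)$. It follows that each $H\in E_F$ satisfies $H\sim\Phi_a$ and $H\le2^p\Phi_a$ for some $a\in A\cup\{0\}$, and that every such $a$ occurs. Every nonempty subset of $A\cup\{0\}$ has a maximum, so (c) holds. Theorem B completes the proof. ∎

## 6. Proof of Theorem E

We first construct a lattice $X$ with a 1-unconditional basis, and then transfer it to $[0,1]$. In $X$, lower $\ell_p$-estimates are witnessed by functionals that depend on the coefficients. A projection would require functionals that do not.

### 6.1. The lattice $X$

Let $\eta_k=2^{-k-1}k^{-3q}$. Let $\Omega$ be the Cantor space with $\{0,1\}$-valued coordinates $\omega_{k,m}$, $1\le k\le m<\infty$. Let $P$ be the product probability for which $U_{k,m}=\{\omega_{k,m}=1\}$ has measure $\eta_k$.

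Let $\mathcal F_n$ be the finite algebra generated by the $U_{k,m}$ with $m\le n$. Let $V_n$ be the space of $\mathcal F_n$-measurable functions. Let $V$ be the vector lattice of finitely supported sequences $g=(g_n)$ with $g_n\in V_n$. Put
$$\langle x,g\rangle=\sum_n\int x_ng_n\,dP,\qquad \mathbb E_Wf=\frac1{P(W)}\int_Wf\,dP.$$

A *test of order $k$* with *support* $A\ne\emptyset$, where $|A|\le k\le\min A$, is a seminorm
$$\phi(g)=\sum_{n\in A}\mathbb E_{W_n}|g_n|$$
whose measurable sets $W_n$ satisfy
$$P(W_n)\ge\eta_k^k,\qquad W_n\subset U_{k,m}\quad\text{for all }m\in A\text{ with }m<n.\tag{6.1}$$
We also count $g\mapsto\|g_n\|_\infty$ as a test, with support $\{n\}$. Restricting a test to a nonempty subset of its support gives a test. Define
$$\|g\|_*=\sup\Big(\sum_l\phi_l(g)^q\Big)^{1/q},$$
where the supremum is over finite families of tests with successive supports $A_1<A_2<\cdots$. This is a lattice norm, and
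$$\Big(\sum_n\|g_n\|_\infty^q\Big)^{1/q}\le\|g\|_*\le\sum_n\|g_n\|_\infty.\tag{6.2}$$

Let $X$ be the completion of $V$ under $\|x\|=\sup\{\langle x,g\rangle:\|g\|_*\le1\}$. The normalized atoms of $V_1,V_2,\dots$ form a 1-unconditional basis $(e_j)$ of $X$. By finite-dimensional duality, $\|g\|_{X^*}=\|g\|_*$ for $g\in V$.

If $g^1,g^2,\dots$ are supported on successive intervals, restricting tests to these intervals gives $\|\sum g^i\|_*^q\ge\sum\|g^i\|_*^q$. By duality, vectors $z^i$ supported on successive intervals satisfy
$$\Big\|\sum z^i\Big\|\le\Big(\sum\|z^i\|^p\Big)^{1/p}.\tag{6.3}$$

### 6.2. $X$ is uniformly $p$-DH

**Lemma 3.** *Let $z^i\in V$ be normalized in $X$ and supported on finite intervals $J_1<J_2<\cdots$. Then some subsequence satisfies $\|\sum a_iz^i\|\ge\frac1{32}\|a\|_p$ for all finitely supported $a$.*

*Proof.* We may assume $z^i\ge0$. Choose $g^i\ge0$ supported on $J_i$ with $\|g^i\|_*=\langle z^i,g^i\rangle=1$. Then
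$$d\nu_i=\Big(\sum_nz^i_ng^i_n\Big)dP$$
is a probability measure on $\Omega$. Pass to a subsequence with $\nu_i\to\nu$ weak\*, so that $\nu_i(B)\to\nu(B)$ for every clopen $B$. We write $m_i=\max J_i$, and relabel whenever we pass to a subsequence.

For a finitely supported $b\ge0$ and a test $\phi$ with support $A$, put
$$I(\phi)=\{i:J_i\subset[\min A,\max A]\},\qquad s(\phi)=\Big(\sum_{i\in I(\phi)}b_i^q\Big)^{1/q}.$$
The set $I(\phi)$ is an interval of integers, possibly empty.

**Claim.** There is a subsequence with the following property. For every finitely supported $b\ge0$ there are sets $B_i\in\mathcal F_{\min J_i}$, with $\nu_i(B_i)\ge1/8$, such that for every $k$ and every test $\phi$ of order $k$,
$$\sum_{i\in I(\phi)\setminus\{i_0\}}b_i\,\phi(\chi_{B_i}g^i)\le s(\phi)\qquad\text{for some }i_0=i_0(\phi).\tag{6.4}$$
Here $\chi_{B_i}g^i=(\chi_{B_i}g^i_n)_n\in V$.

*The Claim implies the lemma.* Put $h=\sum b_i\chi_{B_i}g^i$. At most two intervals $J_i$ with $i\notin I(\phi)$ meet the support of $\phi$. So (6.4) gives
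$$\phi(h)\le3\max_ib_i\phi(g^i)+s(\phi).$$
This inequality is trivial for the tests $\|g_n\|_\infty$. For tests $\phi_l$ with successive supports, the sets $I(\phi_l)$ are disjoint. Hence
$$\sum_ls(\phi_l)^q\le\|b\|_q^q,\qquad\sum_l\max_i\big(b_i\phi_l(g^i)\big)^q\le\sum_ib_i^q\|g^i\|_*^q=\|b\|_q^q .$$
Thus $\|h\|_*\le4\|b\|_q$. On the other hand,
$$\Big\langle\sum|a_i|z^i,h\Big\rangle=\sum|a_i|b_i\nu_i(B_i)\ge\frac18\sum|a_i|b_i.$$
Taking $b_i=|a_i|^{p-1}$ proves the lemma.

To prove the Claim, write $d\nu=\rho\,dP+d\nu_s$, where $\nu_s$ is singular with respect to $P$. In checking (6.4) we may assume $I(\phi)\neq\emptyset$, and we write $s=s(\phi)$.

*Case 1: $\nu_s(\Omega)\ge1/2$.* There is a compact $P$-null set $K$ with $\nu(K)>1/4$. Put $m_0=1$ and choose the subsequence inductively. Given $m_{i-1}$, take a clopen $B_i\supset K$ with
$$P(B_i)\le\eta_k^k/k\qquad\text{for all }k\le m_{i-1}.$$
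Then take the $i$th term so far out that $B_i\in\mathcal F_{\min J_i}$ and $\nu_i(B_i)>1/4$.

Let $\phi$ have order $k$ and support $A$, and put $i_0=\min I(\phi)$. For $i\in I(\phi)$ with $i>i_0$, we have $k\le\min A\le m_{i-1}$. By (6.1) and (6.2), each $n\in A\cap J_i$ contributes at most $b_iP(B_i)/\eta_k^k\le s/k$ to the sum in (6.4). Since $|A|\le k$, (6.4) follows.

*Case 2: $\int\rho\,dP>1/2$.* Choose $m_0$ with $\|\rho-\mathbb E(\rho\mid\mathcal F_{m_0})\|_1<1/16$. Since each $\mathcal F_n$ is finite, we can choose the subsequence inductively so that $\min J_1>m_0$ and
$$\nu_i(B)\ge\nu(B)-1/16\qquad(B\in\mathcal F_{m_{i-1}}).$$
Given $b$, define
$$L_{k,j}=\{m\in J_j:\ m\ge k,\ \|g^j_m\|_\infty>1/k\},$$
$$N_{k,i}=\Big\{j<i:\ \min(b_j,b_i)>\frac1k\Big(\sum_{l=j}^ib_l^q\Big)^{1/q}\Big\}.$$
By (6.2), $|L_{k,j}|\le k^q$.

Suppose $N_{k,i}\ne\emptyset$. Then $b_i>0$, and every $j\in N_{k,i}$ has $b_j>b_i/k$. The defining inequality for $j=\min N_{k,i}$ gives $\sum_{l\in N_{k,i}}b_l^q<k^qb_i^q$. Therefore $|N_{k,i}|\le k^{2q}$.

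Put
$$B_i=\Omega\setminus\bigcup_{k\ge1}\ \bigcup_{j\in N_{k,i}}\ \bigcup_{m\in L_{k,j}}U_{k,m}.$$
This set belongs to $\mathcal F_{m_{i-1}}$ and is independent of $\mathcal F_{m_0}$. Moreover $P(B_i)\ge1-\sum_kk^{3q}\eta_k=1/2$. Hence
$$\nu_i(B_i)\ge\int_{B_i}\rho\,dP-\frac1{16}\ge P(B_i)\int\rho\,dP-\frac18\ge\frac18 .$$

Let $\phi$ have order $k$ and support $A$. For $i\in I(\phi)$, call $n\in A\cap J_i$ *large* if $b_i\|g^i_n\|_\infty>s/k$. The indices that are not large contribute at most $s$ in total to (6.4). If there is no large index, we are done.

Otherwise let $m$ be the least large index, and define $i_0$ by $m\in J_{i_0}$. Since $b_{i_0}\le s$ and $m\ge k$, we have $m\in L_{k,i_0}$. Suppose that $n\in J_i$ is large and $i>i_0$. Then $b_{i_0}$ and $b_i$ both exceed $s/k$. Since $I(\phi)$ is an interval, it follows that $i_0\in N_{k,i}$. Thus $B_i\cap U_{k,m}=\emptyset$, whereas $W_n\subset U_{k,m}$ by (6.1). So $n$ contributes zero. This proves (6.4). ∎

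A normalized disjoint sequence in $X$ eventually vanishes on each $V_1\oplus\dots\oplus V_n$. So it has a subsequence that is an arbitrarily small summable perturbation of a sequence as in Lemma 3. By (6.3) and Lemma 3, $X$ is uniformly $p$-DH. In particular, $X$ is reflexive.

### 6.3. $X$ is not DC

Let $x^n$ be the constant function $1$ in $V_n$. This is a normalized disjoint sequence in $X$.

**Lemma 4.** *No subsequence of $(x^n)$ spans a complemented subspace of $X$.*

*Proof.* Suppose that $Qx=\sum_{n\in M}f^n(x)x^n$ is a bounded projection onto $[x^n]_{n\in M}$, with $M$ infinite. By unconditionality we may shrink $M$, so assume that $(x^n)_{n\in M}$ is equivalent to the basis of $\ell_p$. Then $\|\sum_{n\in A}\varepsilon_nf^n\|\le C|A|^{1/q}$ for all finite $A\subset M$ and all signs $\varepsilon_n$.

Let $g^n\in V_n$ represent the restriction of $f^n$ to $V_n$. Then $\int g^n\,dP=1$. Let $D_\varepsilon$ be the contraction on $X$ that multiplies $V_n$ by $\varepsilon_n$ for $n\in A$, and by $0$ otherwise. The average of $D_\varepsilon^*\sum_{n\in A}\varepsilon_nf^n$ over all signs is $\sum_{n\in A}g^n$. Hence
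$$\Big\|\sum_{n\in A}g^n\Big\|_*\le C|A|^{1/q}.\tag{6.5}$$
In particular $\|g^n\|_\infty\le C$. Shrinking $M$ again, assume that $|g^n|\to\gamma$ weak\* in $L_\infty(P)$. Then $\int\gamma\,dP\ge1$.

Fix $k$, and choose $n_0\ge k$ with $\|\gamma-\mathbb E(\gamma\mid\mathcal F_{n_0})\|_1<\eta_k^k/4$. We choose $n_1<\dots<n_k$ in $M$, all greater than $n_0$, inductively. Given $n_1,\dots,n_{j-1}$, put
$$W^{(j)}=\bigcap_{1\le l<j}U_{k,n_l},\qquad W^{(1)}=\Omega.$$
This set is independent of $\mathcal F_{n_0}$ and has measure at least $\eta_k^k$. So $\mathbb E_{W^{(j)}}\gamma\ge3/4$. By weak\* convergence there is $n_j>n_{j-1}$ in $M$ with $\mathbb E_{W^{(j)}}|g^{n_j}|\ge1/2$.

The sets $W^{(j)}$ define a test of order $k$ with support $A=\{n_1,\dots,n_k\}$. Its value on $\sum_{n\in A}g^n$ is at least $k/2$. For large $k$ this contradicts (6.5). ∎

Now regard the $x^n$ as elements of $X^*$, where they form a weakly null sequence. The same tests give $\|\sum_{n\in A}x^n\|_*=|A|$ whenever $|A|\le\min A$. So the Cesàro means of even length of any subsequence have norm at least $1/2$. Thus $X^*$ fails the Banach–Saks property.

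### 6.4. Transfer to $[0,1]$

We use a Lions–Peetre construction, as Astashkin does in [2]. We give the argument because uniform constants are needed. Let $t_j=4^{-j^2}$, and define
$$N_j(f)=t_j^{-1/2}\int_0^{t_j}f^*,\qquad\|f\|_Z=\Big\|\sum_jN_j(f)e_j\Big\|_X ,$$
where $f^*$ is the decreasing rearrangement of $|f|$. Let $Z$ consist of those $f\in L_1[0,1]$ for which the series converges.

Each $N_j$ is an r.i. norm equivalent to the $L_1$-norm. So $f\mapsto(f,f,\dots)$ identifies $Z$ with a closed subspace of the $X$-sum
$$\mathcal Z=\Big(\sum_j(L_1,N_j)\Big)_X.$$
Since $\sum t_j^{1/2}<\infty$, the space $Z$ contains $L_\infty$. Hence $Z$ is an r.i. space.

Let $(f_i)$ be normalized and disjoint in $Z$. Once the support of $f_i$ has measure at most $t_j$, we have $\|f_i\|_1\le t_j^{1/2}$. Thus $\|f_i\|_1\to0$, and $N_j(f_i)\to0$ for each $j$. By a gliding hump argument, a subsequence is an arbitrarily small summable perturbation of a block sequence of $\mathcal Z$. Such a block sequence is isometrically equivalent to a disjoint sequence in $X$. Therefore $Z$ is uniformly $p$-DH, and hence reflexive.

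Take disjoint sets $T_i\subset[0,1]$ of measure $t_i$, and put $u_i=t_i^{-1/2}\chi_{T_i}$. Then $N_j(u_i)=2^{-|i^2-j^2|}$, so
$$\Big\|\sum a_ie_i\Big\|_X\le\Big\|\sum a_iu_i\Big\|_Z\le\Big(1+\sum_{i\ne j}2^{-|i^2-j^2|}\Big)\Big\|\sum a_ie_i\Big\|_X .$$
The double sum is finite, so $Z$ contains a lattice copy of $X$. By Lemma 4, $Z$ is not DC.

Averaging projections show that $Z$ contains a complemented positive disjoint sequence. By (K4), $Z^*$ is therefore neither DH nor DC. Finally, $X^*$ is a quotient of $Z^*$, so $Z^*$ fails the Banach–Saks property. ∎

The space $Z$ is not superreflexive. The construction does not decide whether DH implies DC for superreflexive lattices.
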